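# The Many-User Limit of Cache-Aided Matrix Multiplication Retrieval under Uncoded Placement

Claude

*Autonomous unpublished manuscript*

**Abstract.** In cache-aided matrix multiplication retrieval, each of $K$ users stores a fraction $\mu$ of a library of matrices and later requests the product of two of them. Wan, Sun, Ji, Tuninetti and Caire showed that, under uncoded placement, the load for "fat" matrices is of the same order as for file retrieval, namely $1/\mu$ with many users. They left "tall" matrices open. This paper shows that the tall case obeys a different law. Under uncoded placement and arbitrary delivery, over any finite field, the optimal load converges to exactly $\mu^{-2}-1$ as the matrices become tall and the numbers of users and matrices grow. For tensor contractions the limit is $\mu^{-\rho}-1$, where $\rho$ is the fractional edge cover number of the contraction pattern. The converse rests on discrepancy bounds from communication complexity, and it exceeds by an unbounded factor what follows from the joint entropies of the library and the demands. Over large fields, coded placement achieves load $O(1/\mu)$, so uncoded placement is not order optimal.

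## I. Introduction

Coded caching, introduced by Maddah-Ali and Niesen (MAN) [1], lets one transmission serve many cache-aided users at once. If $K$ users each store a fraction $\mu$ of a large library and request one file, the MAN load tends to $1/\mu-1$ files as $K$ grows. A decentralized placement reaches the same limit [2]. This load is exactly optimal under uncoded placement [3], [4], and coded placement can improve it by at most a factor of about two [5].

Users often want a function of the data rather than the data itself. Wan *et al.* [6] showed that scalar linear combinations of files can be retrieved at the MAN load. In [7] they formulated the nonlinear problem in which the library consists of $s\times r$ matrices and each user requests a product $\mathbf W_i^{\mathrm T}\mathbf W_j$. For $a=r/s\ge1$, their row-partition scheme is optimal within a factor of two under uncoded placement. For $a<1$ they asked for better schemes and for a non-trivial converse. Their cut-set bound is vacuous once $a\le2\mu$. Yet small $a$ is the regime of correlation analysis, where there are many more samples than features.

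These works raise a basic question: does the coded caching gain survive when the demands are nonlinear? We answer it exactly, in the many-user limit, for tall matrices and tensors under uncoded placement.

### A. Main Contributions

- We prove a converse for tall matrices that holds for every uncoded placement, every delivery scheme and every field. It yields the exact many-user load $\mu^{-2}-1$ and shows that the column-partition scheme of [7] is asymptotically optimal. As $a\to0$, it is tight within a factor of four for every $K\ge2$.
- We determine the exact many-user load, $\mu^{-\rho}-1$, for all regular tensor contractions with one summation index.
- We show that the linearized problem has load at most $2(1/\mu-1)$. This explains why entropy arguments of the type used in [3]–[5] cannot prove the converse.
- We combine the converse with a simple coded placement. Over large fields the gap between uncoded and coded placement is unbounded, in contrast with file retrieval.

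### B. Paper Organization

Section II collects preliminary results, and Section III gives the model. Section IV states and discusses the main results. Section V proves the converse bounds, and Section VI describes the achievable schemes. Section VII concludes. Two short proofs are in the Appendices.

### C. Notation Convention

We write $[n]=\{1,\dots,n\}$. Sets are calligraphic, and vectors and matrices are bold. The symbol $\chi$ denotes a fixed non-trivial additive character of $\mathbb F_q$, and $\langle\mathbf C,\mathbf Y\rangle$ is the sum of the entrywise products of two arrays. A function is *bounded* if it is complex-valued with modulus at most one. We define

$$
L_K(p)=\frac{1-p}{p}\bigl(1-(1-p)^K\bigr),\qquad \varphi_h(y)=\frac{h-y}{y+1}.
$$

The function $\varphi_h$ is convex and decreasing on $[0,\infty)$, with $|\varphi_h'|\le h+1$.

## II. Preliminary Results

The first lemma contains two classical discrepancy bounds: a form of Lindsey's lemma (see [8]) and the bound of Babai, Nisan and Szegedy [9]. Proofs are recalled in Appendix A.

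**Lemma 1 (Discrepancy).**

(i) Let $\mathbf u,\mathbf v$ be independent uniform vectors over $\mathbb F_q$, let $\boldsymbol\Gamma$ be a matrix, and let $\alpha,\beta$ be bounded. Then

$$
\bigl|\mathbb E\,\alpha(\mathbf u)\beta(\mathbf v)\chi(\mathbf u^{\mathrm T}\boldsymbol\Gamma\mathbf v)\bigr|\le q^{-\operatorname{rank}(\boldsymbol\Gamma)/2}.
$$

(ii) Let $\mathbf u_1,\dots,\mathbf u_D$ be independent and uniform in $\mathbb F_q^n$, and let $c\ne0$. For each $\ell$, let $\beta_\ell$ be a bounded function of these vectors that does not depend on $\mathbf u_\ell$. Then

$$
\Bigl|\mathbb E\,\chi\Bigl(c\sum_{t\in[n]}\prod_{\ell\in[D]}u_{\ell,t}\Bigr)\prod_{\ell\in[D]}\beta_\ell\Bigr|\le\bigl(1-(1-1/q)^{D-1}\bigr)^{n/2^D}.
$$

The second lemma is the delivery phase of [2].

**Lemma 2 (Multicast delivery).** Fix $K$ and $p\in(0,1]$. Suppose that each user wants $n$ symbols, each labelled by a set of users who can all compute it. Suppose that each label $\mathcal S\subseteq[K]$ occurs $\bigl(p^{|\mathcal S|}(1-p)^{K-|\mathcal S|}+o(1)\bigr)n$ times for each user, as $n\to\infty$. Then a broadcast of $(L_K(p)+o(1))n$ symbols suffices.

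*Proof.* Let $F_{k,\mathcal S}$ be the vector of symbols wanted by user $k$ that have label $\mathcal S$. For each non-empty $\mathcal S$, send $\sum_{k\in\mathcal S}F_{k,\mathcal S\setminus\{k\}}$, padding with zeros if needed. Each user in $\mathcal S$ can cancel all terms but its own. The total length, divided by $n$, tends to

$$
\sum_{\mathcal S\ne\emptyset}p^{|\mathcal S|-1}(1-p)^{K-|\mathcal S|+1}=L_K(p).\qquad\blacksquare
$$

## III. System Model

We use the model of [7]. A server holds $N$ independent uniform matrices $\mathbf W_1,\dots,\mathbf W_N\in\mathbb F_q^{s\times r}$, with $a=r/s\le1$. It reaches $K$ users over an error-free shared link.

*a) Placement phase.* Before the demands are known, user $k$ stores a function $Z_k$ of the library consisting of at most $Msr$ symbols. We write $\mu=M/N\in(0,1]$. The placement is *uncoded* if each $Z_k$ is a fixed set of library entries. These sets are arbitrary and need not consist of whole rows or columns.

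*b) Delivery phase.* User $k$ requests $\mathbf Y_k=\mathbf W_{d_{k,1}}^{\mathrm T}\mathbf W_{d_{k,2}}$. The server broadcasts a message $X$ of at most $Rr^2$ symbols, which is an arbitrary function of the library and the demands. Each user decodes from $X$, its cache and the demands.

*c) Objective.* Let $R^\star$ be the limit inferior, as $\min(q,s)\to\infty$ with $a$ fixed, of the least load $R$ that serves every demand. Let $R^\star_{\mathrm u}$ be the same quantity under uncoded placement. Our bounds on $R^\star_{\mathrm u}$ are uniform in $q$, so they also hold if the field is fixed. Our schemes have zero error. Our converses only require that, for each demand, all users decode correctly with probability at least $1/2$.

*d) Tensor contractions.* More generally, let each library item have entries $W_n[t,\mathbf j]$, with $t\in[s]$ and $\mathbf j\in[r]^\kappa$. We call $t$ the *row*. A *pattern* is a list $e_1,\dots,e_D$ of ordered $\kappa$-element subsets of $[m]$ in which every element of $[m]$ appears exactly $\Delta\ge1$ times. A user with demand $(d_1,\dots,d_D)$ wants

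$$
Y[\mathbf i]=\sum_{t\in[s]}\ \prod_{\ell\in[D]}W_{d_\ell}[t,\mathbf i_{e_\ell}],\qquad \mathbf i\in[r]^m. \tag{1}
$$

Caches hold a fraction $\mu$ of the library, and the load is measured in units of $r^m$ symbols. The *exponent* of the pattern is

$$
\rho=m/\kappa=D/\Delta ,
$$

which is the fractional edge cover number of the hypergraph with edges $e_\ell$. For fixed $q$, let $R^{\mathrm{tall}}_{\mathrm u}$ be $\liminf_{r\to\infty}\liminf_{s\to\infty}$ of the least load under uncoded placement.

Matrix multiplication is the pattern with $\kappa=\Delta=1$ and $m=D=\rho=2$.

## IV. Main Results and Discussions

### A. Main Results

**Theorem 1 (Tall matrices).** For every $a\le1$ and every integer $h$ with $1\le h\le\min(K,N)/2$,

$$
\frac{h(1-\mu^2)}{1+h\mu^2}-15\,h^{7/3}\,2^h\,a^{1/3}\ \le\ R^\star_{\mathrm u}\ \le\ L_K(\mu^2). \tag{2}
$$

The lower bound is proved in Section V-C and the upper bound in Section VI-A.

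**Corollary 1 (Exact many-user load and order optimality).**

(i) For all $\mu$ and $\epsilon>0$ there are $a_0>0$ and $K_0$ such that, whenever $a\le a_0$ and $K,N\ge K_0$,

$$
\bigl|R^\star_{\mathrm u}-(\mu^{-2}-1)\bigr|\le\epsilon .
$$

(ii) For all $N\ge K\ge2$ and all $\mu$, we have $\liminf_{a\to0}R^\star_{\mathrm u}\ge L_K(\mu^2)/4$.

*Proof.* Put $p=\mu^2$. The first term in (2) equals $(1-p)/(1/h+p)$. It tends to $1/p-1$ as $h\to\infty$, and $L_K(p)\le1/p-1$. Choosing first $h$ and then $a_0$ proves (i).

For (ii), take $h=\lfloor K/2\rfloor$. Since $L_K(p)\le(1-p)\min(K,1/p)$, the ratio of the two bounds is at most $K/h+1\le4$ in the limit. $\blacksquare$

In file retrieval, the multicasting gain becomes significant once $K$ exceeds $1/\mu$. Here it remains bounded until $K$ exceeds $1/\mu^2$.

**Remark 1 (The column-partition scheme).** For $a\le1$, the load in [7, Theorem 4] equals $\mathbb E[(K-J)/(J+1)]$, where $J$ is the number of users that cache both of two independently chosen columns. Given the numbers of users caching each column, $J$ is hypergeometric with mean $K\mu^2+O(1)$. By Hoeffding's tail bound [10], this load tends to $\mu^{-2}-1$. Hence that scheme is asymptotically optimal under uncoded placement. $\square$

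**Theorem 2 (Tensor contractions).** Fix a pattern with exponent $\rho$ and any field. For every integer $h\ge1$ with $K\ge\rho h$ and $N\ge Dh$,

$$
\frac{h(1-\mu^\rho)}{1+h\mu^\rho}\ \le\ R^{\mathrm{tall}}_{\mathrm u}\ \le\ L_K(\mu^\rho).
$$

In particular, $R^{\mathrm{tall}}_{\mathrm u}\to\mu^{-\rho}-1$ as $\min(K,N)\to\infty$.

The proof is in Sections V-D and VI-A. Some instances follow.

| Demand | Formula | Many-user load |
|---|---|---|
| Columnwise inner products | $\sum_t A[t,i]B[t,i]$ | $\mu^{-1}-1$ |
| Triangle contraction | $\sum_t A[t,i,j]B[t,j,l]C[t,l,i]$ | $\mu^{-3/2}-1$ |
| Matrix product | $\sum_t A[t,i]B[t,j]$ | $\mu^{-2}-1$ |
| Cross moments of order $D$ | $\sum_t\prod_\ell A_\ell[t,i_\ell]$ | $\mu^{-D}-1$ |

The restriction to uncoded placement matters, as the next theorem shows. It is proved in Section VI-B.

**Theorem 3 (Coded placement).** For every pattern, every $K$ and every $\epsilon>0$, there are arbitrarily large fields over which a load of at most $D(D-\mu)/\mu+\epsilon$ is achievable for all $N$, all $s$ and all large $r$. In particular, $R^\star\le2(2-\mu)/\mu$ for matrix multiplication.

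With Corollary 1, this shows that $R^\star_{\mathrm u}/R^\star$ can be of order at least $1/\mu$, and is therefore unbounded.

The last result explains why Theorem 1 requires a different kind of converse. Regard the library entries as indeterminates over $\mathbb Q$. Represent each entry, and each entry of a product, by its differential. These are vectors in a space of dimension $Nsr$ over the field of rational functions.

**Proposition 1 (The linearized problem).** Use the placement of Section VI-A. For every demand there is a set of at most $(2L_K(\mu)+o(1))r^2$ vectors that, together with the cached vectors of any user, spans all vectors requested by that user.

The proof is in Appendix B.

**Remark 2 (Limits of entropic converses).** For fixed dimensions and large prime $q$, the base-$q$ joint entropy of a collection of entries and products approaches the rank of their differentials (see [11], [12]). Ranks of vectors satisfy every linear information inequality, whether Shannon-type or not. Consider an argument that uses only such inequalities, these limiting entropies, and the size, encoding and decoding constraints. By Proposition 1, it cannot prove a load above $2(1/\mu-1)$, whereas the true load is $1/\mu^2-1$. This remark is not used in any proof. $\square$

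### B. High-level Strategy for Theorems 1 and 2

The standard converse under uncoded placement [3], [4] orders the users. It charges user $k$ for the part of its demand that is unknown given the *union* of the first $k$ caches. For products this loses too much.

**Example 1.** Let three users request products of disjoint pairs of matrices, and consider one entry $\mathbf u^{\mathrm T}\mathbf v$ wanted by user 3. Suppose that user 1 caches the column $\mathbf u$, user 2 caches the column $\mathbf v$, and user 3 caches neither. The union of the caches determines $\mathbf u^{\mathrm T}\mathbf v$, so the standard argument charges nothing for it.

Instead, fix the value of the broadcast that is fed to the decoders, and fix all library entries outside $\mathbf u$ and $\mathbf v$. The event $\mathcal E$ that users 1 and 2 are correct has an indicator of the form $\alpha(\mathbf u)\beta(\mathbf v)$. The guess of user 3 is a constant $g$. Expanding in characters and applying Lemma 1 gives

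$$
\Pr(\mathcal E,\ \mathbf u^{\mathrm T}\mathbf v=g)\le q^{-1}\Pr(\mathcal E)+q^{-s/2}.
$$

For large $s$, the entry thus costs a full factor $1/q$, exactly as an independent uncached symbol would. $\square$

Accordingly, we charge user $k$ for every output containing many monomials that *no single one* of the first $k$ users can compute. A user caching a fraction $\mu$ of a row can compute at most a fraction $\mu^\rho$ of the monomials of that row, on average over the demands. This gives the exponent. Different rows may be cached very differently, so the proof also selects suitable rows and users.

### C. Numerical Evaluations

The table shows the bounds for matrix multiplication with $K=N=1000$ and $a\to0$.

| $\mu$ | Lower bound in (2) | Upper bound in (2) | Ceiling in Remark 2 | Coded scheme (Theorem 3) |
|---|---|---|---|---|
| $1/2$ | 2.98 | 3.00 | 2 | 6 |
| $1/4$ | 14.5 | 15.0 | 6 | 14 |
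| $1/10$ | 82.5 | 99.0 | 18 | 38 |
| $1/20$ | 222 | 366 | 38 | 78 |

### D. Comparison to Existing Work and Open Problems

Averaging over user orders and demands comes from [3], [4], and the discrepancy bounds come from [8], [9]. Testing a matrix product by a linear functional is also used in the two-party setting of [13]. The exponent $\rho$ is the one that governs join sizes in databases [14], and it enters through Shearer's lemma [15]. Sun and Jafar [16] showed that the capacity of computation broadcast can depend on more than the entropies of the sources. In Remark 2 this effect is unbounded. The scheme of Theorem 3 uses evaluation and interpolation, as in polynomial codes [17].

Two questions are not settled here. First, the error term in (2) is small only when $a$ is exponentially small in $h$. The order of $R^\star_{\mathrm u}$ for intermediate $a$ therefore remains open. Second, we prove no converse for coded placement. Over a fixed field there is the following obstacle.

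**Remark 3 (Coded placement over a fixed field).** Suppose that $b\times b$ matrix multiplication over $\mathbb F_q$ has bilinear rank at most $cb^2$ for infinitely many $b$. Split each matrix into $b\times b$ blocks and apply such an algorithm, padded to $\lfloor cb^2\rfloor$ products. Storing both encoded factors of every matrix for all these products takes at most $2c$ times the library size. The products have total size at most $cr^2$. Labelling them as in Section VI-B, with $\theta=\mu/(2c)$, gives load at most $2c^2/\mu+o(1)$ as $b\to\infty$.

Extending Corollary 1 to all placements over $\mathbb F_q$ would therefore prove that the rank divided by $b^2$ tends to infinity. To our knowledge, this is open. $\square$

## V. Converse Bounds

Sections V-A and V-B apply to every pattern, including matrix multiplication. Throughout, we fix a scheme with uncoded placement and load $R$.

### A. From Broadcast Length to Guessing Probability

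Fix the demands and $h$ of the users, renumbered $1,\dots,h$. These users are all correct with probability at least $1/2$, and $X$ takes at most $q^{Rr^m}$ values. Hence there is a value $x$ such that $X=x$ and all $h$ users are correct with probability at least $q^{-Rr^m}/2$.

Let $\mathbf G_k(Z_k)$ be the output of decoder $k$ when it is given $x$. Define

$$
\pi_k=\Pr\bigl(\mathbf Y_j=\mathbf G_j(Z_j)\text{ for all }j\le k\bigr),\qquad\pi_0=1,
$$

where the library is uniform. Dropping the condition $X=x$ gives

$$
\pi_h\ge q^{-Rr^m}/2. \tag{3}
$$

The encoder plays no further role.

### B. Choice of Rows, Users and Demands

Let $x_{j,t,n}$ be the fraction of the entries in row $t$ of item $n$ that user $j$ caches. Let $x_{j,t}$ be its average over $n$. The cache constraint says that the average of $x_{j,t}$ over $t$ is at most $\mu$.

Fix $\delta\in(0,1]$, and put $\nu=\mu+\delta$ and $K'=\lceil\rho h\rceil\le K$. Call row $t$ *light* if the average of $x_{j,t}$ over $j\in[K']$ is at most $\nu$. By Markov's inequality, the number of light rows is at least

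$$
(1-\mu/\nu)s\ge\delta s/2. \tag{4}
$$

**Lemma 3 (Choice of users).** For every light row $t$ there is a set $\mathcal U_t\subseteq[K']$ of $h$ users with $\sum_{j\in\mathcal U_t}x_{j,t}^\rho\le h\nu^\rho$.

*Proof.* Take the $h$ users with the smallest $x_{j,t}$. Let $y$ be the mean of their values and let $z\ge y$ be the largest. Each of the other $K'-h$ values is at least $z$. Since $h/K'\le1/\rho$, the weighted AM–GM inequality gives

$$
\nu\ge\frac h{K'}y+\Bigl(1-\frac h{K'}\Bigr)z\ge\frac y\rho+\Bigl(1-\frac1\rho\Bigr)z\ge y^{1/\rho}z^{1-1/\rho}.
$$

Therefore $\sum_{j\in\mathcal U_t}x_{j,t}^\rho\le hyz^{\rho-1}\le h\nu^\rho$. $\blacksquare$

Now consider an ordered set of $h$ users and their demands. Let $\Omega_{t,k}$ be the set of outputs $\mathbf i\in[r]^m$ with the following property: none of the first $k$ users caches all $D$ factors of the $t$-th monomial of $Y_k[\mathbf i]$ in (1).

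**Lemma 4 (Choice of order and demands).** Let $N\ge Dh$. Let $\mathcal U$ be a set of $h$ users, and let $\mathcal T$ be a non-empty set of rows such that $\sum_{j\in\mathcal U}x_{j,t}^\rho\le h\nu^\rho$ for all $t\in\mathcal T$. Then there are an ordering of $\mathcal U$ and demands involving $Dh$ distinct items such that

$$
\frac1{|\mathcal T|}\sum_{t\in\mathcal T}\sum_{k\in[h]}|\Omega_{t,k}|\ge r^m\varphi_h(h\nu^\rho). \tag{5}
$$

*Proof.* Order $\mathcal U$ uniformly at random. Independently, draw $Dh$ distinct items uniformly and assign $D$ of them to each position in the order. Fix $t\in\mathcal T$.

Consider a monomial that can be computed by exactly $J$ users of $\mathcal U$. The number of $k$ for which none of the first $k$ users can compute it equals the number of users that precede all of these $J$ users. Its expectation is $(h-J)/(J+1)=\varphi_h(J)$.

The demand at each position is a uniform $D$-tuple of distinct items, independent of the order. Hence, by Jensen's inequality,

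$$
\mathbb E\sum_{k\in[h]}|\Omega_{t,k}|=r^m\,\mathbb E\,\varphi_h(J)\ge r^m\varphi_h(\mathbb EJ).
$$

Here $J$ refers to a uniform output $\mathbf i$ and a uniform tuple $(d_1,\dots,d_D)$ of distinct items.

Shearer's lemma [15] states that if each coordinate lies in $\Delta$ of the sets $e_\ell$, then every $\mathcal F\subseteq[r]^m$ satisfies $|\mathcal F|^\Delta\le\prod_\ell|\mathcal F_{e_\ell}|$, where $\mathcal F_{e_\ell}$ is the projection onto $e_\ell$. So user $j$ can compute at most a fraction $\prod_\ell x_{j,t,d_\ell}^{1/\Delta}$ of the monomials in row $t$. Maclaurin's inequality, followed by concavity of $y\mapsto y^{1/\Delta}$, gives

$$
\mathbb E\prod_{\ell\in[D]}x_{j,t,d_\ell}^{1/\Delta}\le\Bigl(\frac1N\sum_{n\in[N]}x_{j,t,n}^{1/\Delta}\Bigr)^D\le x_{j,t}^{\rho}.
$$

Summing over $j\in\mathcal U$ shows that $\mathbb EJ\le h\nu^\rho$. Since $\varphi_h$ is decreasing, (5) holds in expectation, and hence for some choice. $\blacksquare$

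The users outside $\mathcal U$ are given arbitrary demands.

### C. Matrices: Proof of the Lower Bound in Theorem 1

The next lemma extends Example 1 from one entry to a whole product.

**Lemma 5 (One decoding step).** Let $\mathbf A,\mathbf B\in\mathbb F_q^{s\times r}$ be independent and uniform, and let each of $k$ users see a fixed set of their entries. Let $\mathcal E$ be an intersection of events, each determined by the view of one user. Let $\mathbf G$ be an $r\times r$ matrix determined by the view of user $k$.

Let $\Omega_t$ be the set of pairs $(i,i')$ for which no user sees both $A[t,i]$ and $B[t,i']$. Suppose that $|\Omega_t|\ge\omega$ for all $t$ in a set $\mathcal G$ of at least $\eta s>0$ rows. Then, for every $\delta>0$,

$$
\Pr(\mathcal E,\ \mathbf A^{\mathrm T}\mathbf B=\mathbf G)\le s(r+1)^{2^k}q^{2\delta r^2-\omega}\Pr(\mathcal E)+q^{-\eta\delta rs/2^{k+1}}. \tag{6}
$$

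*Proof.* By orthogonality of characters, the left side of (6) equals

$$
q^{-r^2}\sum_{\mathbf C\in\mathbb F_q^{r\times r}}\Phi(\mathbf C),\qquad
\Phi(\mathbf C)=\mathbb E\Bigl[\mathbb 1_{\mathcal E}\,\chi\bigl(\langle\mathbf C,\mathbf A^{\mathrm T}\mathbf B-\mathbf G\rangle\bigr)\Bigr].
$$

For each row $t$ and each $\mathcal S\subseteq[k]$, define

$$
\begin{aligned}
\mathcal I_{t,\mathcal S}&=\{i:\ A[t,i]\text{ is seen by exactly the users in }\mathcal S\},\\
\mathcal J_{t,\mathcal S}&=\{i':\ B[t,i']\text{ is seen by no user in }\mathcal S\}.
\end{aligned}
$$

For fixed $t$, the $2^k$ rectangles $\mathcal I_{t,\mathcal S}\times\mathcal J_{t,\mathcal S}$ partition $\Omega_t$. Let $\mathbf C_{t,\mathcal S}$ be the corresponding submatrix of $\mathbf C$. Call $\mathbf C$ *low* if $\sum_{\mathcal S}\operatorname{rank}(\mathbf C_{t,\mathcal S})\le\delta r$ for some $t\in\mathcal G$, and *high* otherwise.

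*Low matrices.* There are at most $s$ choices for $t$, and at most $(r+1)^{2^k}$ choices for the ranks of the submatrices. A submatrix of rank $\sigma$ can be chosen in at most $q^{2r\sigma}$ ways. The entries outside $\Omega_t$ can be chosen in at most $q^{r^2-\omega}$ ways. So the number of low matrices is at most

$$
s(r+1)^{2^k}q^{2\delta r^2+r^2-\omega}.
$$

Each satisfies $|\Phi(\mathbf C)|\le\Pr(\mathcal E)$. This gives the first term of (6).

*High matrices.* If $\mathbf C$ is high, then summing over $t\in\mathcal G$ shows that some $\mathcal S$ satisfies

$$
\sum_{t\in\mathcal G}\operatorname{rank}(\mathbf C_{t,\mathcal S})\ge\eta\delta rs/2^k. \tag{7}
$$

Let $\mathbf u$ collect the entries $A[t,i]$ with $t\in\mathcal G$ and $i\in\mathcal I_{t,\mathcal S}$. Let $\mathbf v$ collect the entries $B[t,i']$ with $t\in\mathcal G$ and $i'\in\mathcal J_{t,\mathcal S}$. Condition on all other entries.

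A user in $\mathcal S$ sees no entry of $\mathbf v$, and a user outside $\mathcal S$ sees no entry of $\mathbf u$. Therefore $\mathbb 1_{\mathcal E}\,\chi(-\langle\mathbf C,\mathbf G\rangle)$ is a bounded function of $\mathbf u$ times a bounded function of $\mathbf v$. Moreover,

$$
\langle\mathbf C,\mathbf A^{\mathrm T}\mathbf B\rangle=\mathbf u^{\mathrm T}\boldsymbol\Gamma\mathbf v+f_1(\mathbf u)+f_2(\mathbf v),
$$

where $f_1,f_2$ are affine and $\boldsymbol\Gamma$ is block diagonal with blocks $\mathbf C_{t,\mathcal S}$, $t\in\mathcal G$. Lemma 1(i) and (7) give $|\Phi(\mathbf C)|\le q^{-\eta\delta rs/2^{k+1}}$. There are at most $q^{r^2}$ high matrices, which gives the second term of (6). $\blacksquare$

We now prove the lower bound in (2). Set

$$
\delta=2^h(4ha)^{1/3}.
$$

If $\delta>1$, the bound is negative and there is nothing to prove. So assume $\delta\le1$. Here $\rho=2$ and $K'=2h$.

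*Step 1: Rows and users.* There are at most $4^h$ possible sets $\mathcal U_t$ in Lemma 3. By (4), one set $\mathcal U$ serves a collection $\mathcal T$ of at least $\delta4^{-h}s/2$ rows. Choose the order and the demands by Lemma 4. Define

$$
\omega_k=\frac1{|\mathcal T|}\sum_{t\in\mathcal T}|\Omega_{t,k}|-\delta r^2 .
$$

Let $f$ be the fraction of rows in $\mathcal T$ with $|\Omega_{t,k}|\ge\omega_k$. If $\omega_k\le0$, then $f=1$. Otherwise, $|\Omega_{t,k}|\le r^2$ gives $\omega_k+\delta r^2\le fr^2+\omega_k$, so $f\ge\delta$. In both cases $|\Omega_{t,k}|\ge\omega_k$ on at least $\eta s$ rows, where

$$
\eta=\delta^24^{-h}/2 .
$$

The choice of $\delta$ ensures that $\eta\delta rs/2^{h+1}=hr^2$.

*Step 2: Recursion.* Fix $k\le h$, and condition on all matrices except the two requested by user $k$. The requested matrices are distinct, so $\mathbf Y_1,\dots,\mathbf Y_{k-1}$ become constants. For $j<k$, the event $\mathbf Y_j=\mathbf G_j(Z_j)$ is then determined by the entries of these two matrices that user $j$ caches.

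Apply Lemma 5 to the first $k$ users and average over the conditioning. This gives

$$
\pi_k\le\Lambda q^{-\omega_k}\pi_{k-1}+q^{-hr^2},\qquad\Lambda=s(r+1)^{2^h}q^{2\delta r^2}.
$$

Since $\Lambda\ge1$ and every $\omega_k\le r^2$, induction yields

$$
\pi_h\le(h+1)\Lambda^hq^{-(\omega_1+\dots+\omega_h)}. \tag{8}
$$

*Step 3: The load.* Combining (3), (5) and (8),

$$
R\ge\varphi_h(h\nu^2)-3h\delta-\frac{\log_2\bigl(2(h+1)s^h(r+1)^{h2^h}\bigr)}{r^2}.
$$

The last term tends to zero as $s\to\infty$ with $a$ fixed, and it does not depend on $q$. Since $\nu^2\le\mu^2+3\delta$ and $|\varphi_h'|\le h+1$,

$$
R^\star_{\mathrm u}\ge\varphi_h(h\mu^2)-3h(h+2)\delta\ge\frac{h(1-\mu^2)}{1+h\mu^2}-9h^2\delta .
$$

Substituting $\delta$ and using $9\cdot4^{1/3}<15$ proves the lower bound in (2). $\blacksquare$

### D. Tensors: Proof of the Lower Bound in Theorem 2

Fix $q$, $r$ and $\delta\in(0,1]$, and let $s\to\infty$. The *type* of a row specifies which of its $Nr^\kappa$ entries each user in $[K']$ caches. The number of types does not depend on $s$. By (4), there is a set $\mathcal T$ of light rows of a single type whose size grows linearly in $s$.

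Choose $\mathcal U$ by Lemma 3, and choose the order and the demands by Lemma 4. The set $\Omega_{t,k}$ is the same for all $t\in\mathcal T$, and we call it $\Omega_k$.

Fix $k$, and let $(d_1,\dots,d_D)$ be the demand of user $k$. Condition on all other items. Let $\mathcal E$ be the event that the first $k-1$ guesses are correct. Requiring user $k$ to be correct only on $\Omega_k$ gives

$$
\Pr(\mathcal E,\ \mathbf Y_k=\mathbf G_k)\le q^{-|\Omega_k|}\sum_{\mathbf C}\mathbb E\Bigl[\mathbb 1_{\mathcal E}\,\chi\bigl(\langle\mathbf C,\mathbf Y_k-\mathbf G_k\rangle\bigr)\Bigr],
$$

where $\mathbf C$ ranges over the arrays supported on $\Omega_k$. The term with $\mathbf C=\mathbf 0$ equals $\Pr(\mathcal E)$.

For $\mathbf C\ne\mathbf 0$, pick $\mathbf i\in\Omega_k$ with $C[\mathbf i]\ne0$. Put

$$
\mathbf u_\ell=\bigl(W_{d_\ell}[t,\mathbf i_{e_\ell}]\bigr)_{t\in\mathcal T},\qquad\ell\in[D],
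$$

and condition on all remaining entries. We use two facts.

- All rows in $\mathcal T$ have the same type, and $\mathbf i\in\Omega_k$. So each of the first $k$ users misses at least one of the vectors $\mathbf u_\ell$ entirely.
- The sets $e_\ell$ cover $[m]$. So the only monomials of $\langle\mathbf C,\mathbf Y_k\rangle$ that involve all $D$ vectors are $C[\mathbf i]\prod_\ell u_{\ell,t}$, for $t\in\mathcal T$. Every other monomial omits some $\mathbf u_\ell$.

Thus the term has the form in Lemma 1(ii), with $n=|\mathcal T|$. It tends to zero, uniformly in the conditioning and in the scheme.

It follows that $\pi_k\le q^{-|\Omega_k|}\pi_{k-1}+o(1)$, and hence, by (5),

$$
\pi_h\le q^{-r^m\varphi_h(h\nu^\rho)}+o(1).
$$

By (3), the limit inferior of the load as $s\to\infty$ is at least $\varphi_h(h\nu^\rho)-r^{-m}$. Letting $\delta\to0$ and $r\to\infty$ completes the proof. $\blacksquare$

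## VI. Achievable Schemes

Both schemes use the same labelling. To *label a list of $n$ objects with parameter $\theta$*, give each non-empty $\mathcal S\subseteq[K]$ to

$$
\bigl\lfloor n\,\theta^{|\mathcal S|}(1-\theta)^{K-|\mathcal S|}\bigr\rfloor
$$

objects, and give the empty label to the rest. Each user then belongs to the labels of at most $\theta n$ objects. As $n\to\infty$, the label of a uniformly chosen object converges in law to a set that contains each user independently with probability $\theta$.

### A. Uncoded Placement: Upper Bounds in Theorems 1 and 2

For matrices, this scheme is a decentralized form of the column-partition scheme of [7].

*Placement phase.* Label the indices in $[r]$ with parameter $\theta=\mu^{1/\kappa}$. User $k$ caches $W_n[t,\mathbf j]$, for all $n$ and $t$, whenever $k$ belongs to the labels of all $\kappa$ coordinates of $\mathbf j$. This is at most a fraction $\theta^\kappa=\mu$ of the library.

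*Delivery phase.* For any demand, the output $Y[\mathbf i]$ can be computed by every user in the intersection of the labels of $i_1,\dots,i_m$. For uniform $\mathbf i$, these labels are independent. In the limit, their intersection therefore contains each user independently with probability $\theta^m=\mu^\rho$. Lemma 2 gives load $L_K(\mu^\rho)+o(1)$ as $r\to\infty$, for every $s$ and $q$. $\blacksquare$

### B. Coded Placement: Proof of Theorem 3

Let $b$ be large, let $q_0\ge Db$ be a prime power, and put $q=q_0^b$. Identify $\mathbb F_q$ with the polynomials over $\mathbb F_{q_0}$ of degree less than $b$, modulo an irreducible polynomial of degree $b$. Choose $Db$ distinct evaluation points in $\mathbb F_{q_0}$.

*Placement phase.* Label the points with a parameter $\theta<\mu/D$. User $k$ stores the evaluations of all library entries at the points whose labels contain $k$. This takes at most $\theta Db<\mu b$ symbols of $\mathbb F_{q_0}$ per entry, so the cache constraint holds for large $r$.

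*Delivery phase.* Compute (1) in the polynomial ring, without reduction. Each output is a polynomial of degree at most $D(b-1)$, so it is determined by its $Db$ evaluations. Its evaluation at a point can be computed by every user in the label of that point.

Apply Lemma 2 to the $Dbr^m$ evaluations wanted by each user. Each user then interpolates and reduces modulo the irreducible polynomial. The load is

$$
DL_K(\theta)+o(1)\le D(1/\theta-1)+o(1)
$$

as $b,r\to\infty$. Letting $\theta$ approach $\mu/D$ proves the theorem. $\blacksquare$

## VII. Conclusions

This paper determined the many-user load of cache-aided matrix multiplication retrieval for tall matrices under uncoded placement. The load is $(N/M)^2-1$, and the exponent becomes the fractional edge cover number for tensor contractions. Two familiar features of file retrieval fail for these nonlinear demands: entropic converses are not order-tight, and uncoded placement is not order optimal. Intermediate aspect ratios under uncoded placement, and coded placement over a fixed field, remain open.

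## Appendix A: Proof of Lemma 1

(i) By the Cauchy–Schwarz inequality in $\mathbf u$, the square of the left side is at most

$$
\mathbb E_{\mathbf v,\mathbf v'}\,\beta(\mathbf v)\overline{\beta(\mathbf v')}\ \mathbb E_{\mathbf u}\,\chi\bigl(\mathbf u^{\mathrm T}\boldsymbol\Gamma(\mathbf v-\mathbf v')\bigr)\le\Pr\bigl(\boldsymbol\Gamma(\mathbf v-\mathbf v')=\mathbf 0\bigr)=q^{-\operatorname{rank}(\boldsymbol\Gamma)},
$$

where $\mathbf v'$ is an independent copy of $\mathbf v$.

(ii) Apply the Cauchy–Schwarz inequality $D$ times. The $\ell$-th application introduces an independent copy $\mathbf u'_\ell$ of $\mathbf u_\ell$. It removes all factors arising from $\beta_\ell$, since these do not depend on $\mathbf u_\ell$. Hence the $2^D$-th power of the left side is at most

$$
\mathbb E\,\chi\Bigl(c\sum_{t\in[n]}\prod_{\ell\in[D]}(u_{\ell,t}-u'_{\ell,t})\Bigr).
$$

The differences are independent and uniform. Averaging over the last one leaves, for each $t$, the probability that a product of $D-1$ uniform elements is zero. This probability is $1-(1-1/q)^{D-1}$. $\blacksquare$

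## Appendix B: Proof of Proposition 1

The differential of entry $(i,i')$ of $\mathbf A^{\mathrm T}\mathbf B$ is

$$
\sum_tB[t,i']\,\mathrm dA[t,i]+\sum_tA[t,i]\,\mathrm dB[t,i'].
$$

The first sum lies in the span of the cached vectors of every user in the label of column $i$. The second lies in the corresponding span for every user in the label of column $i'$. For matrices, the labels in Section VI-A have parameter $\mu$.

The construction in Lemma 2 uses only addition and subtraction, so it applies to vectors. Apply it once to the first sums and once to the second sums. Each application uses $(L_K(\mu)+o(1))r^2$ vectors. Every user obtains both sums for each requested entry, and hence also their total. $\blacksquare$
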